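\documentclass[reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\title[Breakdown of compressible Euler flows]{On the control of breakdown in compressible Euler flows by the density, pressure and vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

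\begin{document}

\begin{abstract}
We show that a smooth solution of the compressible Euler equations, in a bounded container or in the whole space, remains smooth as long as the maximum norms of $\curl u$, $\nabla\rho/\rho$ and $\nabla p/\rho$ are integrable in time. Nothing is assumed about the divergence of the velocity, and upper and lower bounds for the density are part of the conclusion. In particular, the density alone controls the breakdown of planar barotropic flows. The proof joins a time-integrated logarithmic estimate for the velocity gradient to energy estimates which hold up to a curved wall and are linear in the Lipschitz norm.
\end{abstract}

\maketitle

\section{Introduction}

An inviscid gas with density $\rho>0$, velocity $u$ and entropy $S$, filling a fixed region $\Omega\subset\R^d$ with $d\ge2$, is governed by:
\begin{align}
 D_t\rho+\rho\div u&=0,\label{mass}\\
 \rho D_tu+\nabla p&=0,\label{mom}\\
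 D_tS&=0.\label{ent}
\end{align}
Here $D_t=\pa_t+u_i\pa_i$, and repeated indices are summed. The pressure is $p=P(\rho,S)$, where $P$ is smooth on $(0,\infty)\times\R$ and $c^2=\pa_\rho P>0$. We assume either that $\pa_SP$ never vanishes, as for an ideal gas, or that $S$ is constant. In the second case the flow is called barotropic. The vorticity $\omega=\curl u$ is the matrix $\omega_{ij}=\pa_iu_j-\pa_ju_i$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$.

We work in two settings, always with $T<\infty$. In the first, $\Omega$ is a bounded connected open set with smooth boundary and outer unit normal $N$, and:
\begin{equation}\label{class1}
 (\rho,u,S)\in C^\infty([0,T)\times\Ob),\qquad u\cdot N=0\ \text{ on }\pa\Omega.
\end{equation}
In the second, $\Omega=\R^d$ and, for some $s>d/2+1$ and constants $\bar\rho>0$ and $\bar S$:
\begin{equation}\label{class2}
 (\rho-\bar\rho,u,S-\bar S)\in C([0,T);H^s)\cap C^1([0,T);H^{s-1}).
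\end{equation}

Local existence is due to Kato \cite{Kato} in the whole space; see Beir\~ao da Veiga \cite{BdV} and Schochet \cite{Schochet} for bounded domains. Solutions can break down in finite time \cite{Sideris}. They may form shocks \cite{Christodoulou,LukSpeck,BSV,KWYY}, or they may implode \cite{MRRS,CSV}, and an implosion can make the vorticity unbounded even in two dimensions \cite{CCSV}.

We first recall the classical continuation principle. Write $W=(p,u,S)$ and $\bar W=(P(\bar\rho,\bar S),0,\bar S)$. The following can be found in \cite[Chapter 2]{Majda} and \cite[Chapter 16]{Taylor}; for non-integer $s$ it rests on the commutator estimate of \cite{KatoPonce}.

\begin{theorem}\label{classical}
Let $(\rho,u,S)$ solve \eqref{mass}--\eqref{ent} in the class \eqref{class2}, with values in a compact subset of $(0,\infty)\times\R^d\times\R$. There is a constant $C$, depending on this set, on $s$ and $P$, and on the initial data, so that:
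\begin{equation}\label{tame2}
 \|W(t)-\bar W\|_{H^s}\le C\exp\Big(C\int_0^t\big(1+\|\nabla W\|_\infty\big)\Big),\qquad 0\le t<T.
\end{equation}
If the right-hand side stays bounded, the solution continues past $T$ in the same class.
\end{theorem}

For incompressible flow, Beale, Kato and Majda \cite{BKM} showed that the vorticity can replace the full gradient in such a criterion. Their theorem was extended to bounded domains in \cite{Ferrari,SY}. Ginsberg \cite{Ginsberg} treated liquids with a free surface. He split the velocity into a harmonic part and a Green potential, bounded the gradient of the latter with a logarithmic loss, and arranged the energy estimates of Christodoulou and Lindblad \cite{CL} so that they are linear in $\|\nabla u\|_\infty$.

For compressible flow in the whole space, the counterpart of \cite{BKM} is due to Chemin \cite{Chemin}. It replaces $\nabla u$ by the pair $\curl u$, $\div u$, and retains the gradients of the thermodynamic variables. The continuation criteria for a gas surrounded by vacuum \cite{IT,LiuLuo} also contain the velocity gradient. With viscosity much less is needed: Sun, Wang and Zhang \cite{SWZ} proved, under a condition on the viscosity coefficients, that an upper bound for the density suffices. Their argument depends on parabolic smoothing. To our knowledge it has remained open whether an inviscid flow can break down through its divergence while the vorticity and the gradients of the density and pressure stay under control.

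Our main result rules this out, also in the presence of a wall.

\begin{theorem}\label{mainthm}
Let $(\rho,u,S)$ solve \eqref{mass}--\eqref{ent} in the class \eqref{class1} or \eqref{class2}. Define:
\begin{equation}\label{Adef}
 \A(t)=\|\omega(t)\|_\infty+\Big\|\frac{\nabla\rho}{\rho}(t)\Big\|_\infty+\Big\|\frac{\nabla p}{\rho}(t)\Big\|_\infty,
\end{equation}
and suppose that:
\begin{equation}\label{hyp}
 \int_0^T\A(t)\,dt<\infty.
\end{equation}
Then $\rho$, $1/\rho$ and $u$ are bounded on $[0,T)\times\Omega$, and $\int_0^T\|\nabla u\|_\infty\,dt<\infty$. In the case \eqref{class1}, the solution extends to a solution in $C^\infty([0,T]\times\Ob)$. In the case \eqref{class2}, it continues past $T$ in the same class.
\end{theorem}

In a bounded domain, the local theory then restarts the solution at time $T$ in any Sobolev space of sufficiently high order. A time-integrable bound for $\|\div u\|_\infty$ keeps $\log\rho$ bounded, so \eqref{hyp} follows from time-integrable bounds for the quantities in Chemin's criterion. The exponent one in \eqref{hyp} cannot be lowered, since the shocks of \cite{BSV} have $\A(t)\le C/(T-t)$.

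For irrotational barotropic flow, \eqref{hyp} involves only the density. In the plane the vorticity can be removed for general data:

\begin{cor}\label{planar}
Let $d=2$. The conclusions of Theorem \ref{mainthm} hold if:
\begin{equation}\label{hyp2}
 \int_0^T\Big(\Big\|\frac{\nabla\rho}{\rho}\Big\|_\infty+\Big\|\frac{\nabla p}{\rho}\Big\|_\infty\Big)^q\,dt<\infty,
\end{equation}
with $q=1$ for barotropic flow and $q=2$ in general.
\end{cor}

For example, a planar isothermal flow ($p=\rho$) breaks down at time $T$ if and only if $\int_0^T\|\nabla\log\rho\|_\infty\,dt=\infty$.

As in \cite{Ginsberg}, the proof has two parts. The first is a logarithmic estimate. At a fixed time there can be no useful bound for $\nabla u$ in terms of $\A$, because $\div u$ and $\rho$ can be prescribed independently in the initial data. We therefore take differences of averages on balls of dyadic radii $r$, and follow each resulting piece of $u$ along a particle path for a short time $\delta r$. By \eqref{mom} the piece changes little during this time. If it has a large divergence, then by \eqref{mass} it creates a variation of $\log\rho$ at scale $r$, which $\A$ detects. The quadratic error terms come with the small factor $\delta$. As in the work of Chemin and Lerner \cite{CheminLerner}, we integrate in time before summing over scales.

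To state the outcome, fix $0<\alpha<1$, let $[\,\cdot\,]_\alpha$ be the H\"older seminorm on $\Ob$, and set:
\[
 M(t)=2+\sup_{0\le t'\le t}[\nabla u(t')]_\alpha .
\]
In the case \eqref{class2} we take $\alpha<s-d/2-1$. In Section \ref{nlinsec} we prove that if \eqref{hyp} holds, then for every $\eta>0$ there is a constant $C_\eta$ so that:
\begin{equation}\label{logest}
 \int_0^t\|\nabla u\|_\infty\le\eta\log M(t)+C_\eta,\qquad 0\le t<T.
\end{equation}
A different summation of the same pieces shows that \eqref{hyp} implies:
\begin{equation}\label{densest}
 \sup_{0\le t<T}\|\log\rho(t)\|_\infty<\infty.
\end{equation}

The second part is a version of \eqref{tame2} with a wall. In Section \ref{enestsec} we show that if a solution in the class \eqref{class1} takes values in a compact subset of $(0,\infty)\times\R^d\times\R$, then for each integer $k\ge2$:
\begin{equation}\label{tame1}
 \|W(t)\|_{H^k(\Omega)}\le C_k\exp\Big(C_k\int_0^t\big(1+\|\nabla W\|_\infty\big)\Big),\qquad 0\le t<T.
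\end{equation}
General symmetric systems with a characteristic boundary were studied by Gu\`es \cite{Gues}. Here it is essential that the exponent be linear in the Lipschitz norm, and we give a direct proof.

Granting \eqref{logest}--\eqref{tame1}, we can give the

\begin{proof}[Proof of Theorem \ref{mainthm}]
Along particle paths $S$ is constant and $|D_tu|\le\A$, so $S$ and $u$ are bounded. By \eqref{densest}, the solution takes values in a compact subset of $(0,\infty)\times\R^d\times\R$. Either $\nabla S=0$ or $\nabla S=(\nabla p-c^2\nabla\rho)/\pa_SP$, and so:
\[
 \|\nabla W\|_\infty\le\|\nabla u\|_\infty+C\A.
\]
Apply \eqref{tame2}, or \eqref{tame1} with a fixed $k>d/2+2$. By Sobolev embedding and \eqref{hyp}, there is a constant $C_1$ with:
\[
 \log M(t)\le C_1+C_1\int_0^t\|\nabla u\|_\infty,\qquad 0\le t<T.
\]
Taking $\eta=1/(2C_1)$ in \eqref{logest} gives $\int_0^T\|\nabla u\|_\infty<\infty$, and hence $\int_0^T\|\nabla W\|_\infty<\infty$. In the whole space, Theorem \ref{classical} finishes the proof. In a bounded domain, \eqref{tame1} bounds all spatial derivatives of $W$ on $[0,T)\times\Ob$. The equations then bound all space-time derivatives, so the solution extends smoothly to $t=T$.
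\end{proof}

\section{The boundary $\pa\Omega$ and reflection across it}\label{bdysec}

We will write:
\begin{equation}\label{GB}
 \G=1+\Big\|\frac{\nabla\rho}{\rho}\Big\|_\infty+\Big\|\frac{\nabla p}{\rho}\Big\|_\infty,\qquad \B=\G+\|\omega\|_\infty=1+\A,\qquad L=\|\nabla u\|_\infty.
\end{equation}
Throughout Sections \ref{bdysec}--\ref{nlinsec} we assume that $\int_0^T\G<\infty$. Particle paths remain in $\Ob$, so \eqref{mom} gives:
\[
 |u|\le u_*:=\|u(0)\|_\infty+\int_0^T\G.
\]
In these sections $C$ depends only on $d$, $\Omega$, $\alpha$, $u_*$ and the fixed kernels that appear. In particular it does not depend on bounds for $\rho$. Constants marked with a prime may also depend on the solution and on parameters which have been fixed, but they are uniform as $t\nearrow T$.

Suppose that $\Omega$ is bounded. Let $z$ be the signed distance to $\pa\Omega$, positive outside $\Omega$. Choose $0<\iota\le1$ so that $\{|z|<2\iota\}$ is a tubular neighborhood of $\pa\Omega$, and extend the normal there by $N=\nabla z$. On $\Omega'=\{z<\iota\}$ define the folding map:
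\[
 \Phi(x)=x\quad\text{if }x\in\Ob,\qquad \Phi(x)=x-2z(x)N(x)\quad\text{if }x\in\Omega'\setminus\Ob.
\]
Its Jacobian matrix $J$ is the identity in $\Omega$, and outside $\Omega$:
\begin{equation}\label{Jac}
 J=Q-2z\nabla^2z,\qquad Q=I-2N\otimes N.
\end{equation}
The matrix $Q$ is symmetric and orthogonal. The map $x\mapsto x-2zN$ is a smooth involution of the tubular neighborhood, so $J$ and $J^{-1}$ are smooth on $\{0\le z\le\iota\}$. We extend the solution to $\Omega'$ by:
\begin{equation}\label{ext}
 \sigma=(\log\rho)\circ\Phi,\qquad w=J^{\mathsf T}(u\circ\Phi).
\end{equation}
The boundary condition says that $Qu=u$ on $\pa\Omega$. Therefore $\sigma$ and $w$ are continuous across $\pa\Omega$ and locally Lipschitz in $\Omega'$, and they are $C^1$ in time. Almost everywhere:
\begin{equation}\label{lip}
 |w|\le C,\qquad|\nabla w|\le C(1+L),\qquad|\nabla\sigma|\le C\G.
\end{equation}
If $\Omega=\R^d$ we simply take $\iota=1$, $\sigma=\log\rho$ and $w=u$.

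By a \emph{kernel} we mean a smooth function $K$ supported in the closed unit ball, and we write $K_r(x)=r^{-d}K(x/r)$. The next lemma says that the reflected fields still obey the Euler equations, up to acceptable errors.

\begin{lemma}\label{reflect}
Let $K$ be a kernel and $0<r<\iota$. At every point of $\Ob$:
\begin{align}
 |K_r*\nabla\sigma|+|K_r*(\pa_t\sigma+\div w)|&\le C\G,\label{r1}\\
 |K_r*\curl w|+\big|K_r*\big(\pa_tw+\tfrac12\nabla|w|^2\big)\big|&\le C\B.\label{r2}
\end{align}
\end{lemma}

\begin{proof}
In $\Omega$, the equations \eqref{mass}--\eqref{mom} read:
\[
 \pa_t\log\rho+\div u=-u\cdot\nabla\log\rho,\qquad \pa_tu_j+\tfrac12\pa_j|u|^2=-\frac{\pa_jp}{\rho}-u_i\omega_{ij}.
\]
The right-hand sides are bounded by $C\G$ and $C\B$ respectively. This proves the lemma when $\Omega=\R^d$.

If $\Omega$ is bounded, let $\tilde w=J^{-1}(u\circ\Phi)$ and $e=|u|^2\circ\Phi$. These are also continuous across $\pa\Omega$, so their distributional derivatives can be computed separately on the two sides. The chain rule gives:
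\[
 \curl w=J^{\mathsf T}(\omega\circ\Phi)J,\qquad|\div\tilde w-(\div u)\circ\Phi|\le C,\qquad\nabla e=J^{\mathsf T}\big((\nabla|u|^2)\circ\Phi\big).
\]
It follows that almost everywhere in $\Omega'$:
\[
 |\pa_t\sigma+\div\tilde w|\le C\G,\qquad|\curl w|+|\pa_tw+\tfrac12\nabla e|\le C\B.
\]
By \eqref{Jac}, $|w-\tilde w|+\big||w|^2-e\big|\le C\dist(\cdot,\Omega)$, which is at most $Cr$ on a ball of radius $r$ centered in $\Ob$. Moving the derivative onto the kernel, we get:
\[
 |K_r*\div(w-\tilde w)|+|K_r*\nabla(|w|^2-e)|\le C\quad\text{on }\Ob.
\]
Since $\B\ge\G\ge1$, these bounds and \eqref{lip} give \eqref{r1}--\eqref{r2}.
\end{proof}

\section{Elliptic estimates}\label{ellsec}

For the energy estimates we will use the standard div-curl inequality; see \cite{BB}.

\begin{lemma}\label{hodge}
Let $\Omega$ be smooth and bounded, and let $m\ge1$ be an integer. If $U\in H^m(\Omega)$ is a vector field with $U\cdot N=0$ on $\pa\Omega$, then:
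\[
 \|U\|_{H^m}\le C_m\big(\|\div U\|_{H^{m-1}}+\|\curl U\|_{H^{m-1}}+\|U\|_{L^2}\big).
\]
\end{lemma}

For the pointwise estimates we use a dyadic decomposition by radial mollifiers, which resembles the splitting of \cite{Ginsberg} on balls. On $B(x,r)$, write $w=w_0+w_1$, where $w_1$ is harmonic and $w_0$ vanishes on the sphere. Then $w_1(x)$ is the mean of $w$ over the sphere, and $w_0(x)$ is the Green potential of $\Delta w$. To obtain smooth kernels we average over the radius. Fix a radial kernel $\phi\ge0$ with $\int\phi=1$. Thus $\phi_r*w(x)$ is an average of the harmonic parts over radii at most $r$. Set:
\[
 \psi=\phi_{1/2}-\phi,\qquad\text{so that}\qquad\psi_r=\phi_{r/2}-\phi_r.
\]
Let $\Psi$ be the Newtonian potential of $\psi$, with $\Delta\Psi=\psi$. Since $\psi$ is radial and has integral zero, Newton's theorem shows that $\Psi$ is again a kernel. It is the difference of the averaged Green's functions at two successive scales.

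From $\Delta w_j=\pa_j\div w+\pa_i(\curl w)_{ij}$ we get, for every multi-index $\beta$:
\begin{equation}\label{green}
 r^{-1}(\pa^\beta\psi)_r*w_j=(\pa^\beta\pa_j\Psi)_r*\div w+(\pa^\beta\pa_i\Psi)_r*(\curl w)_{ij}.
\end{equation}
For $0<r<\iota$, we measure the size of $w$ at scale $r$ by:
\begin{align}
 a_r(t)&=\sum_{|\beta|\le1}\ \sup_{x\in\Ob}\big|r^{-1}(\pa^\beta\psi)_r*w(t,x)\big|,\label{adef}\\
 o_r(t)&=\sup\big\{|w(t,y)-w(t,x)|:\ x\in\Ob,\ |y-x|\le r\big\}.\label{odef}
\end{align}
Thus $|\psi_r*w|\le ra_r$ and $|\nabla(\psi_r*w)|\le a_r$ on $\Ob$. By \eqref{lip} and $\int\psi=0$:
\begin{equation}\label{trivial}
 a_r\le C(1+L),\qquad o_r\le C\min\big(1,r(1+L)\big).
\end{equation}
Once a number $0<r_0<\iota$ has been chosen, the letters $r$ and $r'$ will range over the scales $2^{-j}r_0$, $j\ge0$.

\begin{lemma}\label{recon}
For each such $r$ we have:
\begin{align}
 \sup_{\Ob}|\nabla(\phi_r*w)|&\le\frac C{r_0}+\sum_{r'>r}a_{r'},\label{low}\\
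 L&\le\frac C{r_0}+\sum_{r'>r}a_{r'}+2r^\alpha[\nabla u]_\alpha,\label{full}\\
 \frac{o_r}r&\le\frac C{r_0}+C\sum_{r'}\min\Big(1,\frac{r'}r\Big)a_{r'}.\label{osc}
\end{align}
\end{lemma}

\begin{proof}
The first bound follows from $\phi_r=\phi_{r_0}+\sum_{r'>r}\psi_{r'}$ and $|w|\le C$.

Given $x\in\Ob$, there is a point $x'$ with $|x-x'|\le r$ and $B(x',r)\subset\Omega$. We take $x'=x$ if possible, and $x'=x-rN(x)$ otherwise. Then $\nabla(\phi_r*w)(x')$ is an average of $\nabla u$ over $B(x',r)$, so it differs from $\nabla u(x)$ by at most $(2r)^\alpha[\nabla u]_\alpha$. Now \eqref{low} gives \eqref{full}.

For \eqref{osc}, let $\Theta=r_0^{-1}+\sum_{r'}\min(1,r'/r)a_{r'}$. On $\Ob$ we have $u=\phi_r*w+\sum_{r'\le r}\psi_{r'}*w$. Any two points $x,x'\in\Ob$ are joined in $\Ob$ by a curve of length at most $C|x-x'|$. So by \eqref{low}:
\begin{equation}\label{inside}
 |u(x)-u(x')|\le Cr\Theta\qquad\text{if }x,x'\in\Ob,\ |x-x'|\le2r.
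\end{equation}
It remains to consider $x\in\Ob$ and $y\notin\Ob$ with $|y-x|\le r$. Let $y_0=y-z(y)N(y)\in\pa\Omega$, so that $|y_0-x|\le2r$ and $|\Phi(y)-y_0|\le r$. Since $Q(y)=Q(y_0)$ and $Q(y_0)u(y_0)=u(y_0)$, the formula \eqref{Jac} gives:
\[
 |w(y)-u(y_0)|\le|u(\Phi(y))-u(y_0)|+Cr.
\]
Two applications of \eqref{inside}, together with $\Theta\ge1$, show that $|w(y)-w(x)|\le Cr\Theta$.
\end{proof}

\section{A nonlinear estimate}\label{nlinsec}

If $\div u$ were under control, \eqref{green} would bound each $a_r$ at a fixed time, and \eqref{full} would give the logarithmic inequality of \cite{BKM}. The following substitute bounds $a_r$ using the recent past of the solution.

\begin{prop}\label{key}
Let $0<\delta\le1$, $0<r<\iota$ and $\delta r\le t<T$. Then:
\begin{equation}\label{keyest}
 a_r(t)\le\frac Cr\int_{t-\delta r}^t\Big(\frac{\B(\tau)}{\delta^2}+\frac{o_r(\tau)^2}r\Big)\,d\tau.
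\end{equation}
\end{prop}

The proof uses an elementary inequality of Landau--Kolmogorov type.

\begin{lemma}\label{ode}
If $I$ is a compact interval of length $\ell$ and $g,m\in C^1(I)$, then:
\[
 \sup_I|g|\le\frac C{\ell^2}\int_I|m|+\frac C\ell\int_I|m'+g|+\int_I|g'|.
\]
\end{lemma}

\begin{proof}
Take a smooth function $\chi$ supported in the interior of $I$, with $\int\chi=1$, $0\le\chi\le C/\ell$ and $|\chi'|\le C/\ell^2$. Every value of $g$ is within $\int_I|g'|$ of $\int\chi g$, and $\int\chi g=\int\chi(m'+g)+\int\chi'm$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $x\in\Ob$, an index $j$, and $|\beta|\le1$. Let $X(\tau)\in\Ob$ be the particle path with $X(t)=x$, and let $v(\tau)=X'(\tau)=w(\tau,X(\tau))$. On $I=[t-\delta r,t]$, define:
\[
 g(\tau)=r^{-1}\big((\pa^\beta\psi)_r*w_j\big)(\tau,X(\tau)),\qquad m(\tau)=\big((\pa^\beta\pa_j\Psi)_r*\sigma\big)(\tau,X(\tau)).
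\]
Since $m=r(\pa^\beta\Psi)_r*\pa_j\sigma$, the bound \eqref{r1} gives:
\begin{equation}\label{k1}
 |m|\le Cr\B.
\end{equation}
Next, $m'=(\pa^\beta\pa_j\Psi)_r*(\pa_t\sigma+v\cdot\nabla\sigma)$. Adding \eqref{green}, we find:
\[
 m'+g=(\pa^\beta\pa_j\Psi)_r*(\pa_t\sigma+\div w+v\cdot\nabla\sigma)+(\pa^\beta\pa_i\Psi)_r*(\curl w)_{ij}.
\]
The vector $v$ does not depend on the spatial variable and $|v|\le u_*$. So by Lemma \ref{reflect}:
\begin{equation}\label{k2}
 |m'+g|\le C\B.
\end{equation}
Finally, $rg'=(\pa^\beta\psi)_r*(\pa_tw_j+v\cdot\nabla w_j)$, and:
\[
 \pa_tw_j+v\cdot\nabla w_j=\big(\pa_tw_j+\tfrac12\pa_j|w|^2\big)+v_i(\curl w)_{ij}-\tfrac12\pa_j|w-v|^2.
\]
The first two terms are handled by \eqref{r2}. In the last we move the derivative onto the kernel and use that $|w-v|\le o_r$ on $B(X(\tau),r)$. This gives:
\begin{equation}\label{k3}
 |g'|\le\frac Cr\Big(\B+\frac{o_r^2}r\Big).
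\end{equation}
Insert \eqref{k1}--\eqref{k3} into Lemma \ref{ode} with $\ell=\delta r$, take the supremum over $x$, and sum over $j$ and $\beta$.
\end{proof}

Note that no negative power of $\delta$ multiplies the quadratic term in \eqref{keyest}. After integration in $t$, this term gains a factor of $\delta$. This is what allows us to treat large velocities.

\begin{prop}\label{logprop}
If \eqref{hyp} holds, then so does \eqref{logest}.
\end{prop}

\begin{proof}
Given $\ve>0$, choose $0\le t_*<t_0<T$ with $\int_{t_*}^T\B\le\ve$, and put $r_0=\min(\iota/2,\,t_0-t_*)$. Let $t_0\le t<T$. Integrating \eqref{keyest} and using Fubini's theorem:
\begin{equation}\label{intkey}
 \int_{t_0}^ta_r\le\frac{C\ve}\delta+C\delta\int_{t_*}^t\frac{o_r^2}r.
\end{equation}
By \eqref{trivial}, splitting the sum at $r=(1+L)^{-1}$ gives:
\begin{equation}\label{quad}
 \sum_r\frac{o_r^2}r\le C(1+L).
\end{equation}
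Let $n$ be the least integer with $2^{-n\alpha}M(t)\le1$, so that $n\le C\log M(t)$. On $[t_0,t]$ we apply \eqref{full} with $r=2^{-n}r_0$. The sum there has $n$ terms, and the H\"older term is at most $2$. By \eqref{intkey} and \eqref{quad}:
\[
 \int_{t_0}^tL\le\frac{CT}{r_0}+\frac{C\ve}\delta\log M(t)+C\delta\int_{t_*}^t(1+L).
\]
Fix $\delta$, independently of $\ve$, so that $C\delta\le1/2$. Since $L$ is bounded on $[0,t_0]$, we can absorb the last term and obtain:
\[
 \int_0^tL\le C\ve\log M(t)+C'.
\]
Here $C$ does not depend on $\ve$, and we choose $\ve$ so that $C\ve\le\eta$. Times $t\le t_0$ are covered by enlarging $C'$.
\end{proof}

To bound the density at a time $t_1$, we will need to control $\div u$ at time $t$ only on scales larger than $t_1-t$. The sum over these scales has no logarithmic loss, because the integral in \eqref{keyest} looks only backward in time.

\begin{prop}\label{densprop}
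If \eqref{hyp} holds, then so does \eqref{densest}.
\end{prop}

\begin{proof}
Let $t_0=T/2$ and $r_0=\min(\iota/2,T/2)$, and fix $t_0\le t_1<T$. With $\mu(\xi)=\min(1,\xi^{1/2})$, define:
\[
 Y=\sum_r\int_0^{t_1}\mu\Big(\frac r{t_1-t}\Big)a_r(t)\,dt.
\]
We first show that $Y$ is bounded independently of $t_1$. For $\lambda>0$ we have $\sum_r\mu(r/\lambda)\le C(1+\log^+(1/\lambda))$. So by \eqref{trivial}, $Y$ is finite, and the contribution of $t\le t_0$ is at most $C'$. For $t\ge t_0$ we use \eqref{keyest}, the bound $o_r\le C$, and Fubini's theorem:
\begin{equation}\label{Y1}
 Y\le C'+C\sum_r\int_0^{t_1}\nu_r(\tau)\Big(\frac{\B(\tau)}{\delta^2}+\frac{o_r(\tau)}r\Big)\,d\tau,\qquad
 \nu_r(\tau)=\frac1r\int_\tau^{\min(\tau+\delta r,\,t_1)}\mu\Big(\frac r{t_1-t}\Big)\,dt.
\end{equation}
Write $\lambda=t_1-\tau$. If $r\le\lambda/2$, then $t_1-t\ge\lambda/2$ in the last integral, so $\nu_r\le\delta(2r/\lambda)^{1/2}$. For all $r$ we have $\nu_r\le\min(\delta,\lambda/r)\le(\delta\lambda/r)^{1/2}$. Therefore:
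\[
 \nu_r\le C\delta^{1/2}\min\Big(\frac r\lambda,\frac\lambda r\Big)^{1/2}.
\]
Summing geometric series, we obtain:
\begin{equation}\label{weights}
 \sum_r\nu_r\le C\delta^{1/2},\qquad\sum_r\nu_r\min\Big(1,\frac{r'}r\Big)\le C\delta^{1/2}\mu\Big(\frac{r'}\lambda\Big).
\end{equation}
For $r'\ge\lambda$ the second bound follows from the first. For $r'<\lambda$ it follows from $\nu_r\le C\delta^{1/2}(r/\lambda)^{1/2}$ by splitting the sum at $r=r'$. Now \eqref{osc}, \eqref{Y1} and \eqref{weights} give:
\[
 Y\le C'+\frac C{\delta^2}\int_0^T\B+C\delta^{1/2}\Big(\frac T{r_0}+Y\Big).
\]
Choosing $\delta$ with $C\delta^{1/2}\le1/2$, we conclude that $Y\le C'$.

We now recover the density. For each $r$, choose a time $\tau_r\in[t_1-r,\,t_1-r/2]$ with:
\[
 r\,\G(\tau_r)\le2\int_{t_1-r}^{t_1-r/2}\G.
\]
Fix $x\in\Ob$ and set $\sigma_r=\phi_r*\sigma(\tau_r,x)$. Then $\sigma_r\to\sigma(t_1,x)$ as $r\to0$, and for $r<r_0$:
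\begin{equation}\label{tele}
 \sigma_r-\sigma_{2r}=\psi_{2r}*\sigma(\tau_{2r},x)+\int_{\tau_{2r}}^{\tau_r}\phi_r*\pa_t\sigma(t,x)\,dt.
\end{equation}
The first term on the right is at most $Cr\G(\tau_{2r})$, by \eqref{lip} and $\int\psi=0$. These terms sum to at most $C\int_0^T\G$. By \eqref{r1} and \eqref{low}:
\begin{equation}\label{dtsigma}
 |\phi_r*\pa_t\sigma|\le C\G+\frac C{r_0}+C\sum_{r'>r}a_{r'}.
\end{equation}
If $t\in[\tau_{2r},\tau_r]$ and $r'>r$, then $r'\ge2r\ge t_1-t$, so that $\mu(r'/(t_1-t))=1$. The intervals $[\tau_{2r},\tau_r]$ do not overlap. Summing \eqref{tele} therefore gives:
\[
 |\sigma(t_1,x)|\le|\sigma_{r_0}|+C\int_0^T\G+\frac{CT}{r_0}+CY.
\]
Finally, $|\sigma_{r_0}|\le C'$, by integrating \eqref{dtsigma} with $r=r_0$ from time zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
We have $\int_0^T\G^q<\infty$, and we need to show that $\int_0^T\|\omega\|_\infty<\infty$. In the plane:
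\begin{equation}\label{vort}
 D_t\Big(\frac{\omega_{12}}\rho\Big)=\frac{\pa_1\rho\,\pa_2p-\pa_2\rho\,\pa_1p}{\rho^3}.
\end{equation}
By \eqref{lip} and \eqref{r1}, which do not involve the vorticity, we have on $\Ob$:
\[
 |\psi_r*\sigma|\le Cr\G,\qquad|\psi_r*\pa_t\sigma|+|\phi_r*\pa_t\sigma|\le C\G+\frac Cr.
\]
In particular $|\phi_{r_0}*\sigma|\le C'$ for any fixed $0<r_0<\iota$. Comparing $\psi_r*\sigma(t,x)$ with its average over $[t-\delta r,t]$ gives, for $0<\delta\le1$ and $t\ge r$:
\begin{equation}\label{piece}
 |\psi_r*\sigma(t,x)|\le\frac C\delta\int_{t-\delta r}^t\G+C\delta.
\end{equation}

Suppose that the flow is barotropic and $q=1$. Choose first $\delta$ and then $r_0<T$ so small that the right-hand side of \eqref{piece} is at most $\log2$ for all $r\le r_0\le t<T$. This is possible because $\G$ is integrable. For such $t$, let $n$ be the least integer with $2^n\ge\G(t)$. By \eqref{lip}, $|\sigma-\phi_{2^{-n}r_0}*\sigma|\le C$ on $\Ob$ at time $t$. Hence:
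\[
 \|\log\rho(t)\|_\infty\le C'+n\log2\le C'+\log\G(t).
\]
The right-hand side of \eqref{vort} vanishes, so $\|\omega\|_\infty\le C'\|\rho\|_\infty\le C'\G$, which is integrable.

If $q=2$, take $\delta=r^{1/3}$ in \eqref{piece}. The Cauchy--Schwarz inequality gives $|\psi_r*\sigma|\le C'r^{1/3}$, and summing over $r$ shows that $\log\rho$ is bounded. The right-hand side of \eqref{vort} is then at most $C'\G^2$, so $\omega$ is bounded.
\end{proof}

\section{Energy estimates}\label{enestsec}

In this section $\Omega$ is bounded, and the solution is in the class \eqref{class1} and takes values in a compact subset of $(0,\infty)\times\R^d\times\R$. Constants may depend on this set and on $\Omega$, $P$ and $k$. Since $\pa_\rho P>0$, both $\rho$ and $c$ are smooth functions of $(p,S)$.

As in \cite{Schochet,CL,LindbladLuo}, we estimate derivatives tangent to the space-time boundary and recover the others from the divergence and the curl. The nonlinear error terms in the second step have the same scaling as the top-order norm. We control them by adding $\int|\nabla W|^{2k}$ to the energy.

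Fix a smooth extension of $N$ to $\Ob$ and define:
\[
 p_j=D_t^jp,\qquad U_j=D_t^ju+\big(D_t^j(u\cdot N)-N\cdot D_t^ju\big)N.
\]
Thus $p_0=p$ and $U_0=u$. Since $D_t$ is tangent to $[0,T)\times\pa\Omega$, we have:
\begin{equation}\label{bcj}
 U_j\cdot N=D_t^j(u\cdot N)=0\quad\text{on }\pa\Omega.
\end{equation}
For $k\ge2$, the energy is:
\begin{equation}\label{endef}
 \E_k=1+\int_\Omega\Big(\rho|U_k|^2+\frac{p_k^2}{\rho c^2}\Big)dx+\|\omega\|_{H^{k-1}}^2+\|S\|_{H^k}^2+\int_\Omega|\nabla W|^{2k}\,dx.
\end{equation}
We also write $\Nn=1+\|W\|_{H^k}$ and $\Lambda=1+\|\nabla W\|_\infty$. The estimate \eqref{tame1} follows from Gr\"onwall's inequality and the next result.

\begin{prop}\label{enestprop}
For each $k\ge2$:
\[
 \Nn^2\le C\E_k,\qquad\frac d{dt}\E_k\le C\Lambda\E_k.
\]
\end{prop}

To keep track of the lower-order terms, let $\Oo_m$ denote the class of finite sums of expressions:
\begin{equation}\label{mono}
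 F(x,W)\,\pa^{\beta_1}W\cdots\pa^{\beta_l}W,\qquad l\ge0,\quad|\beta_i|\ge1,\quad\sum_i|\beta_i|\le m.
\end{equation}
Here $F$ is smooth, all derivatives are spatial, and each factor stands for one component. For $m\ge1$, let $\Rr_m\subset\Oo_m$ consist of the sums in which every $|\beta_i|$ is at most $m-1$. We have:
\begin{equation}\label{rules}
 \Oo_{m-1}\subset\Rr_m\subset\Rr_{m+1},\qquad\Oo_m\cdot\Oo_{m'}\subset\Rr_{m+m'}\quad(m,m'\ge1).
\end{equation}
The equations take the form:
\[
 D_tp=-\rho c^2\div u,\qquad D_tu=-\rho^{-1}\nabla p,\qquad D_tS=0,
\]
so that $D_tW\in\Oo_1$. Also $[D_t,\pa_i]=-(\pa_iu_j)\pa_j$. It follows that both $\pa_i$ and $D_t$ map $\Oo_m$ to $\Oo_{m+1}$ and $\Rr_m$ to $\Rr_{m+1}$, and that $[D_t,\pa_i]$ maps $\Oo_m$ to $\Rr_{m+2}$. The $L^2$ estimates for these classes are in Lemma \ref{prod} in the appendix.

\begin{lemma}\label{hier}
For $j\ge0$ we have $p_j,U_j\in\Oo_j$, and each of the following belongs to $\Rr_{j+1}$:
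\begin{equation}\label{hiereq}
 \rho U_{j+1}+\nabla p_j,\qquad\frac{p_{j+1}}{\rho c^2}+\div U_j,\qquad D_tU_j-U_{j+1}.
\end{equation}
If $j\ge1$, so does $\curl U_j$. In addition:
\begin{equation}\label{transp}
 D_t\pa^\beta\omega\in\Rr_{|\beta|+2},\qquad D_t\pa^\beta S\in\Rr_{|\beta|+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $D_tN=u\cdot\nabla N\in\Oo_0$, we have $D_t^iN\in\Oo_{i-1}$ for $i\ge1$. By the Leibniz rule, $U_j-D_t^ju\in\Oo_{j-1}$ for $j\ge1$. So replacing $U_j$ by $D_t^ju$, and $U_{j+1}$ by $D_t^{j+1}u$, changes each of the expressions in \eqref{hiereq} and $\curl U_j$ by an element of $\Oo_j\subset\Rr_{j+1}$.

After this replacement, the third expression in \eqref{hiereq} vanishes, and the first two vanish for $j=0$. Moreover $\curl D_tu=-\curl(\rho^{-1}\nabla p)\in\Rr_2$, because the second derivatives of $p$ cancel. We pass from $j$ to $j+1$ by applying $D_t$. The new terms are commutators $[D_t,\pa_i]$ applied to elements of $\Oo_j$, and products in $\Oo_1\cdot\Oo_{j+1}$. All of these lie in $\Rr_{j+2}$.

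Finally, $D_t\omega=\curl D_tu+[D_t,\curl]u\in\Rr_2$ and $D_tS=0$. Commuting with $\pa^\beta$ gives \eqref{transp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enestprop}]
We start with the bound for $\Nn$. Let $\mathfrak R$ denote any finite sum of $L^2$ norms of elements of $\Rr_k$. We claim that:
\begin{equation}\label{down}
 \|p_j\|_{H^{k-j}}+\|U_j\|_{H^{k-j}}\le C\E_k^{1/2}+\mathfrak R,\qquad0\le j\le k.
\end{equation}
For $j=k$ this follows from \eqref{endef}. Let $j<k$ and suppose that it holds for $j+1$. Differentiate the first two expressions in \eqref{hiereq} up to $k-j-1$ times. By \eqref{rules}, any term in which a derivative falls on $\rho$ or on $(\rho c^2)^{-1}$ lies in $\Rr_k$. Therefore:
\[
 \|\nabla p_j\|_{H^{k-j-1}}+\|\div U_j\|_{H^{k-j-1}}\le C\big(\|U_{j+1}\|_{H^{k-j-1}}+\|p_{j+1}\|_{H^{k-j-1}}\big)+\mathfrak R.
\]
The norm $\|\curl U_j\|_{H^{k-j-1}}$ is at most $\mathfrak R$ if $j\ge1$, and at most $\E_k^{1/2}$ if $j=0$. Also $p_j,U_j\in\Oo_j\subset\Rr_k$. Lemma \ref{hodge} and \eqref{bcj} now give \eqref{down}.

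Taking $j=0$ and including the entropy, we get $\Nn\le C\E_k^{1/2}+\mathfrak R$. By \eqref{p3}, $\mathfrak R\le\frac12\Nn+C\E_k^{1/2}$. This proves that $\Nn^2\le C\E_k$.

For the time derivative we use $\frac d{dt}\int_\Omega f=\int_\Omega(D_tf+f\div u)$. By Lemma \ref{hier}, both $\rho D_tU_k+\nabla p_k$ and $(\rho c^2)^{-1}D_tp_k+\div U_k$ lie in $\Rr_{k+1}$. Since $|D_t\rho|+|D_tc|\le C\Lambda$, the estimates \eqref{p1}--\eqref{p2} give:
\[
 \frac d{dt}\int_\Omega\Big(\rho|U_k|^2+\frac{p_k^2}{\rho c^2}\Big)\le-2\int_\Omega\div(p_kU_k)+C\Lambda\Nn^2.
\]
The integral on the right vanishes by \eqref{bcj}. Similarly, \eqref{transp} gives:
\[
 \frac d{dt}\big(\|\omega\|_{H^{k-1}}^2+\|S\|_{H^k}^2\big)\le C\Lambda\Nn^2.
\]
For the last term in \eqref{endef}:
\[
 \frac d{dt}\int_\Omega|\nabla W|^{2k}\le C\Lambda\int_\Omega|\nabla W|^k\big(|\nabla W|^{k-2}|D_t\nabla W|+|\nabla W|^k\big).
\]
Since $D_t\nabla W\in\Oo_2$, each of the two factors in the integrand is bounded by a sum of absolute values of elements of $\Oo_k$. By \eqref{p1}, the right-hand side is at most $C\Lambda\Nn^2$. Adding these estimates and using $\Nn^2\le C\E_k$ completes the proof.
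\end{proof}

\appendix
\section{Sobolev estimates}

We keep the assumptions and notation of Section \ref{enestsec}.

\subsection{Interpolation inequalities}
We use the following case of the Gagliardo--Nirenberg inequality \cite{Nirenberg} on a smooth bounded domain. If $m\ge1$, $0\le i\le m$ and $2\le q\le\infty$, then:
\[
 \|\nabla^if\|_{L^b}\le C\|f\|_{L^q}^{1-i/m}\|f\|_{H^m}^{i/m},\qquad\frac1b=\frac{1-i/m}q+\frac{i/m}2.
\]
Apply this to $f=W$ with $(m,q)=(k,\infty)$, and to $f=\nabla W$ with $(m,q)=(k-1,\infty)$ and $(m,q)=(k-1,2k)$. Recall that $W$ is bounded, and write $Z=1+\|\nabla W\|_{L^{2k}}^k$. For $1\le j\le k$ we obtain:
\begin{align}
 \|\nabla^jW\|_{L^{2k/j}}&\le C\Nn^{j/k},\label{g1}\\
 \|\nabla^jW\|_{L^{2(k-1)/(j-1)}}&\le C\Lambda^{\frac{k-j}{k-1}}\Nn^{\frac{j-1}{k-1}},\label{g2}\\
 \|\nabla^jW\|_{L^{2k/j}}&\le CZ^{\frac{k-j}{k(k-1)}}\Nn^{\frac{j-1}{k-1}}.\label{g3}
\end{align}

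\subsection{Product estimates}
\begin{lemma}\label{prod}
For $k\ge2$ and any $\ve>0$:
\begin{alignat}{2}
 \|f\|_{L^2}&\le C\Nn,&&\qquad f\in\Oo_k,\label{p1}\\
 \|f\|_{L^2}&\le C\Lambda\Nn,&&\qquad f\in\Rr_{k+1},\label{p2}\\
 \|f\|_{L^2}&\le\ve\Nn+C_\ve Z,&&\qquad f\in\Rr_k.\label{p3}
\end{alignat}
The constants depend on the form of the expression $f$.
\end{lemma}

\begin{proof}
It is enough to treat one term \eqref{mono}, with $l$ factors and total order $m=\sum|\beta_i|$. The coefficient $F$ is bounded, so the case $l=0$ is immediate.

If $m\le k$, then H\"older's inequality and \eqref{g1} give $\|f\|_{L^{2k/m}}\le C\Nn^{m/k}$. This proves \eqref{p1}, and also \eqref{p2} unless $m=k+1$. In that case $2\le l\le k+1$. Put $b_1=(k+1)/k>1$ and $b_2=(k+1-l)/(k-1)\in[0,1]$. By \eqref{g1} and \eqref{g2}:
\[
 \|f\|_{L^{2/b_1}}\le C\Nn^{b_1},\qquad\|f\|_{L^{2/b_2}}\le C\Lambda^{l-b_2}\Nn^{b_2}.
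\]
The number $\vartheta=(k-1)/(kl-k-1)\in(0,1]$ satisfies $(1-\vartheta)b_1+\vartheta b_2=1$ and $\vartheta(l-b_2)=1$. Interpolating between the two bounds gives \eqref{p2}.

For \eqref{p3}, H\"older's inequality and \eqref{g3} give:
\[
 \|f\|_{L^2}\le CZ^{e_1}\Nn^{e_2},\qquad e_1=\frac{kl-m}{k(k-1)},\quad e_2=\frac{m-l}{k-1}.
\]
Here $e_1+e_2=m/k\le1$. Also $e_2<1$, because the case $m=k$, $l=1$ does not occur in $\Rr_k$. Since $Z\ge1$, Young's inequality gives \eqref{p3}.
\end{proof}

\end{document}
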